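\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\s}{\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Rig}{\mathbf{Rig}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\LI}{\mathcal{LI}}
\newcommand{\A}{\mathcal{A}}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1 --}\ }{\hfill$\Box$\par\medskip}

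\begin{document}

\title{\textbf{Chern characters, cyclic traces and morphisms of rank one}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en and Vezzosi attach a Chern character to every stack of rigid symmetric
monoidal $\s$-categories on an $\s$-topos. The difficult point is the coherent
invariance of the trace under the circle, which they deduce from the cobordism
hypothesis. We give a short proof of their theorem which uses neither bordisms
nor factorization homology. We show that a natural trace on the cyclic nerve is
determined, with all its coherences, by its restriction to the endomorphisms of
the unit. The space of such traces is therefore contractible, and invariance
follows. The one computation needed is that of the linear term of a free
commutative algebra.
\end{abstract}

\tableofcontents

\section*{Introduction}

This note gives a new proof of the main theorem of \cite{TV}. In that theorem an
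object $V$ over $X$ is pulled back to the loop object $LX$, where it acquires a
monodromy automorphism, and the Chern character of $V$ is the trace of this
automorphism. What has to be proved is that this trace is a homotopy fixed point
for the rotation of loops. This reduces formally to a statement about a rigid
symmetric monoidal $\s$-category $C$: the trace
$$\Map(S^{1},C^{iso})\longrightarrow \End_{C}(\one)$$
is $S^{1}$-invariant, naturally in $C$.

To\"en and Vezzosi obtain this from the cobordism hypothesis in dimension $1$
(\cite{Lu,Ha}), which identifies the free rigid $\s$-category on an automorphism
with an $\s$-category of bordisms. Their method is developed further in
\cite{HSS,St}; see also \cite[\S 1.3]{Ra} for the formula of Barkan and
Steinebrunner describing more general free rigid $\s$-categories. The work
closest to ours is that of Ayala and Francis \cite{AF}, whose proof is independent
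of the cobordism hypothesis. They construct an invariant trace on the Hochschild
homology $HH(C)$, by calculating the factorization homology of the walking
adjunction over the circle. We take from \cite{AF} the passage to $HH(C)$, and from
\cite{TV} the idea of getting invariance from the contractibility of a space of
traces. Our contribution is the observation that, on $HH$, contractibility has a
direct proof. It requires no description of a free rigid $\s$-category or of the
walking adjunction, and the circle action plays no part in it. \\

\noindent\textbf{The argument in outline --}
The space $HH(C)$ is the realization of a simplicial space whose $n$-simplices are
the cycles
$$x_{0}\to\dots\to x_{n}\xrightarrow{\ f\ }x_{0}.$$
The trace of such a cycle is linear in $f$. Now a linear function of a matrix $f$ is
the same thing as a bilinear function of a column $v$ and a row $u$, the
correspondence being restriction to the matrices $f=vu$ of rank one. This remains
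true for natural operations on rigid $\s$-categories, as an equivalence of spaces.
To define the trace on cycles is thus the same as to define it on strings
$$\one\xrightarrow{\ v\ }x_{0}\to\dots\to x_{n}\xrightarrow{\ u\ }\one .$$
These strings form a simplicial resolution of $\End_{C}(\one)$. On
$\End_{C}(\one)$ the trace has to be the identity, and no choice remains.

Inserting the unit in a cycle is the device behind the classical proofs of Morita
invariance for Hochschild homology (see \cite[\S 1.2]{Lo}, \cite{Mc}). Those proofs
use tensor products over a base. Here naturality in $C$ replaces linearity over a
base, so that no enriched $\s$-categories are needed. \\

\noindent\textbf{The main theorem --}
The following statement is \cite[Thm.~0.1]{TV}, together with the properties of the
map which are established in \cite[\S 3.3]{TV}.

\begin{thm}[To\"en--Vezzosi]\label{main}
Let $\A$ be a stack of rigid symmetric monoidal $\s$-categories on an $\s$-topos
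$T$. For $X\in T$, let $S^{1}$ act on $LX=X^{S^{1}}$ by rotation. There is a map
$$Ch^{pr}:\A(X)^{iso}\longrightarrow \End_{\A(LX)}(\one)^{hS^{1}}$$
with the following properties.
\begin{enumerate}
\item Its composite with the projection to $\End_{\A(LX)}(\one)$ is the trace of
the monodromy.
\item It is natural in $X$ and in $\A$, and compatible with left exact functors
between $\s$-topoi.
\item It is a morphism of $E_{\s}$-monoids for the tensor product.
\end{enumerate}
\end{thm}

\noindent\textbf{Contents of the paper --}
Section 1 recalls the cyclic nerve. Section 2 contains the argument sketched above
and its conclusion, Theorem \ref{contr}. Section 3 deduces Theorem \ref{main}. No
result of \cite{TV} or \cite{AF} is used in the proofs. We rely on Connes' theory of
cyclic objects and on general facts from \cite{HTT,HA}, which are stated where they
are needed. \\

\noindent\textbf{Questions not treated --}
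On the way to Theorem \ref{main}, To\"en and Vezzosi prove that the space of
natural traces defined \emph{only on automorphisms} is contractible
(\cite[\S 2.3]{TV}). Theorem \ref{contr}, which concerns traces on $HH$, takes the
place of that intermediate result, and we do not reprove the latter. Their
uniqueness statement does show that the map constructed here is the same as
theirs. We also leave aside additivity and the applications of
\cite[\S 4]{TV}. \\

\noindent\textbf{Notations --}
We write $\Spc$ and $\Cat$ for the $\s$-categories of spaces and of
$\s$-categories which are small in a fixed but arbitrary universe. All limits,
colimits and fibres are homotopical. The maximal $\s$-groupoid of $C$ is $C^{iso}$,
its classifying space is $|C|$, and its mapping spaces are $C(x,y)$. A
\emph{$\otimes$-category} is a symmetric monoidal $\s$-category, and a
\emph{$\otimes$-functor} is a symmetric monoidal functor. Spaces of natural
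transformations are denoted by $\Nat$, and are formed in a larger universe when
necessary. A map of spaces is an \emph{inclusion of components} if it is an
equivalence onto a union of connected components of its target.

\section{Cyclic nerves}

The material of this section is classical. Accounts in the language of
$\s$-categories can be found in \cite{AMR}, \cite[\S 1]{Ho} and \cite[App.~B]{NS}.

\subsection{Hochschild homology of an $\s$-category}

Let $Q_{n}$ be the free category on the directed graph
$0\to 1\to\dots\to n\to 0$. It is obtained from $[n]=(0\to\dots\to n)$ by freely
adjoining an arrow $n\to 0$, and the same holds in $\Cat$ (\cite[\S 1.2]{AMR}). The
space $|Q_{n}|$ is an oriented homotopy circle. Connes' category $\Lambda$ has the
$Q_{n}$ as objects and the functors of degree one as morphisms. The morphisms which
carry $[m]$ into $[n]$ form the subcategory $\Delta\subset\Lambda$.

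\begin{df}
The \emph{cyclic nerve} of an $\s$-category $C$ is the cyclic space
$B_{n}(C):=\Map(Q_{n},C)$. The \emph{Hochschild homology} of $C$ is
$$HH(C):=\mathrm{colim}_{\Delta^{op}}\,B_{\bullet}(C).$$
\end{df}

A point of $B_{n}(C)$ is a cycle $x_{0}\to\dots\to x_{n}\to x_{0}$. The face $d_{i}$
removes $x_{i}$ by composing the two adjacent arrows. The fibre of
$B_{n}(C)\to\Map([n],C)$ over $x_{0}\to\dots\to x_{n}$ is $C(x_{n},x_{0})$.

\subsection{The action of the circle}

We use the following two facts (\cite{Co}; see \cite[Prop.~1.1, Cor.~1.2]{Ho}).
First, $|\Lambda|$ is a $K(\mathbb{Z},2)$. Second, the left Kan extension of a cyclic
space $M$ along $\Lambda^{op}\to|\Lambda|^{op}$ has underlying space
$\mathrm{colim}_{\Delta^{op}}M$, naturally in $M$.

We view $BS^{1}$ as the $\s$-groupoid of oriented homotopy circles. The functor
$Q_{n}\mapsto|Q_{n}|$ induces a map $\gamma:|\Lambda|\to BS^{1}$, which is an
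equivalence. Indeed, $\gamma$ acts on $H^{2}(-;\mathbb{Z})\simeq\mathbb{Z}$ by an
integer $d$. The group $\mathrm{Aut}(Q_{n})=\mathbb{Z}/(n+1)$ acts on $|Q_{n}|$ by
rotations, so a generator of $H^{2}(BS^{1};\mathbb{Z})$ restricts to a generator of
$H^{2}(B\mathrm{Aut}(Q_{n});\mathbb{Z})\simeq\mathbb{Z}/(n+1)$. Hence $d$ is prime to
every positive integer, and $d=\pm1$. In this way $HH(C)$ carries an action of
$S^{1}$, natural in $C$.

Put $\LI(C):=\Map(S^{1},C^{iso})$, with the rotation action. As a functor on
$(BS^{1})^{op}\simeq BS^{1}$, this is $K\mapsto\Map(K,C^{iso})$.

\begin{lem}\label{loops}
There is a natural $S^{1}$-equivariant map $\LI(C)\to HH(C)$ which sends an object
with an automorphism to the class of the corresponding point of $B_{0}(C)$.
\end{lem}

\begin{pf}
We have $B_{n}(C^{iso})\simeq\Map(|Q_{n}|,C^{iso})$, so that $B_{\bullet}(C^{iso})$ is
the restriction of $\LI(C)$ along $\Lambda\to|\Lambda|\simeq BS^{1}$. Restriction
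along a localization is fully faithful, so left Kan extension gives back $\LI(C)$.
Thus $\LI(C)\simeq HH(C^{iso})$ equivariantly, and we compose with
$HH(C^{iso})\to HH(C)$.
\end{pf}

\section{Monoidal structures}

We first construct the universal examples through which natural operations will be
computed, and then prove that the space of traces on $HH$ is contractible. The first
two subsections are standard in substance. Lemma \ref{free} also appears in
\cite[\S 2.2]{TV}. Proposition \ref{adjoin} is a version of Lambek's way of adjoining
an indeterminate by means of a Kleisli category \cite{La}; compare the free
constructions of \cite[\S 3]{BHR}.

\subsection{Rigid monoidal $\s$-categories}

An object $x$ of a $\otimes$-category $C$ is \emph{dualizable} if it is so in the
homotopy category. We write $\coev:\one\to x\otimes x^{\vee}$ and
$\ev:x\otimes x^{\vee}\to\one$ for the duality, suppressing the symmetry. The
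dualizable objects form a full $\otimes$-subcategory $C^{rig}$, and $C$ is
\emph{rigid} if $C^{rig}=C$. Let $\Rig$ be the $\s$-category of small rigid
$\otimes$-categories and $\otimes$-functors. Its initial object is the one-point
category $*$. We define
$$E:\Rig\longrightarrow\Spc,\qquad E(C):=\End_{C}(\one).$$

\begin{lem}\label{free}
The forgetful functor $\Rig\to\Cat$ has a left adjoint $F$.
\end{lem}

\begin{pf}
Consider $C\mapsto C^{rig}$ as a functor from the presentable $\s$-category of all
small $\otimes$-categories to $\Cat$. It preserves limits, because an object of a
limit is dualizable if and only if its projections are
(\cite[Prop.~4.6.1.11]{HA}). It preserves filtered colimits, because a duality
consists of finitely many objects, morphisms and equations in the homotopy
category. By the adjoint functor theorem (\cite[Cor.~5.5.2.9]{HTT}) it has a left
adjoint $F$. Since $F(I)^{rig}$ is rigid, the unit $I\to F(I)^{rig}$ extends to a
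$\otimes$-functor $F(I)\to F(I)^{rig}$. By the universal property this is a section
of the inclusion, so $F(I)$ is rigid.
\end{pf}

Nothing about $F$ will be used beyond its existence.

\subsection{Adjoining morphisms}

Call a $\otimes$-category \emph{presentable} if its underlying $\s$-category is
presentable and $\otimes$ preserves colimits in each variable. We recall three
universal properties.

\begin{enumerate}
\item[(a)] For a small $\otimes$-category $D$, Day convolution makes the
$\s$-category $\widehat{D}$ of presheaves a presentable $\otimes$-category, containing
$D$ as a full $\otimes$-subcategory. If $W$ is a presentable $\otimes$-category,
restriction identifies colimit-preserving $\otimes$-functors $\widehat{D}\to W$ with
$\otimes$-functors $D\to W$ (\cite[\S 4.8.1]{HA}).

\item[(b)] In a presentable $\otimes$-category, the free commutative algebra on $a$
is $\Sym(a)=\coprod_{k\geq0}(a^{\otimes k})_{h\Sigma_{k}}$, and finite coproducts of
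commutative algebras are tensor products
(\cite[Ex.~3.1.3.14, Prop.~3.2.4.7]{HA}).

\item[(c)] Let $\Phi:V\to W$ be a colimit-preserving $\otimes$-functor between
presentable $\otimes$-categories, and let $R$ be a commutative algebra in $V$. The
space of colimit-preserving $\otimes$-functors $\Psi:\Mod_{R}(V)\to W$ extending
$\Phi$ along $R\otimes-$ is equivalent to the space of commutative algebra maps
$\Phi(R)\to\one$. The equivalence applies $\Psi$ to the multiplication
$R\otimes R\to R$ (\cite[\S 4.8.5]{HA}, in particular Thms.~4.8.5.11, 4.8.5.16 and
Cor.~4.8.5.21).
\end{enumerate}

\begin{prop}\label{adjoin}
Let $D\in\Rig$ and let $a_{1},\dots,a_{r}$ be objects of $D$. There are a morphism
$D\to D':=D[a_{1},\dots,a_{r}]$ in $\Rig$ and morphisms $\xi_{i}:a_{i}\to\one$ in
$D'$ with the following properties.
\begin{enumerate}
\item For every $\phi:D\to C$ in $\Rig$, evaluation on the $\xi_{i}$ is an
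equivalence
$$\Map_{D/}(D',C)\simeq\prod_{i}C(\phi(a_{i}),\one).$$
\item The map
$$D(\one,a_{1}\otimes\dots\otimes a_{r})\longrightarrow E(D'),\qquad
h\mapsto(\xi_{1}\otimes\dots\otimes\xi_{r})\circ h,$$
is an inclusion of components.
\end{enumerate}
\end{prop}

\begin{pf}
Let $R:=\Sym(a_{1})\otimes\dots\otimes\Sym(a_{r})$ in $\widehat{D}$. Let $D'$ be the
full $\otimes$-subcategory of $\Mod_{R}(\widehat{D})$ on the modules $R\otimes y$ with
$y\in D$. The $\otimes$-functor $D\to D'$ is essentially surjective, so $D'$ is
rigid. Let $\xi_{i}:R\otimes a_{i}\to R$ be the module map adjoint to the canonical
map $a_{i}\to R$.

$(1)$ The module $R\otimes y$ corepresents the functor $M\mapsto M(y)$. These
functors preserve all colimits and are jointly conservative. Hence the
$\otimes$-functor $\widehat{D'}\to\Mod_{R}(\widehat{D})$ given by (a) is an
equivalence (\cite[Cor.~5.1.6.11]{HTT}). Let $\Phi:\widehat{D}\to\widehat{C}$ be the
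extension of $\phi$. Then
\begin{align*}
\Map_{D/}(D',C)&\simeq\Map_{D/}(D',\widehat{C})\\
&\simeq\Map^{\mathrm{colim}}_{\widehat{D}/}(\Mod_{R}(\widehat{D}),\widehat{C})\\
&\simeq\Map_{\mathrm{CAlg}(\widehat{C})}(\Phi(R),\one)\\
&\simeq\textstyle\prod_{i}C(\phi(a_{i}),\one),
\end{align*}
where $\Map^{\mathrm{colim}}$ denotes colimit-preserving $\otimes$-functors. The first
equivalence holds because $D\to D'$ is essentially surjective and $C\to\widehat{C}$
is fully faithful. The others are (a), (c) and (b). Since $\xi_{i}$ is the
restriction of the multiplication of $R$ to $R\otimes a_{i}$, the composite is
evaluation on the $\xi_{i}$.

$(2)$ We have $E(D')=\Map_{R}(R,R)\simeq R(\one)$, and
$$R\simeq\coprod_{k_{1},\dots,k_{r}\geq0}
(a_{1}^{\otimes k_{1}})_{h\Sigma_{k_{1}}}\otimes\dots\otimes
(a_{r}^{\otimes k_{r}})_{h\Sigma_{k_{r}}}.$$
The summand with all $k_{i}=1$ is the representable presheaf
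$a_{1}\otimes\dots\otimes a_{r}$, and its inclusion in $R$ is adjoint to
$\xi_{1}\otimes\dots\otimes\xi_{r}$. The map in $(2)$ is therefore the value of this
inclusion at $\one$. Coproducts of presheaves are computed objectwise, so it is an
inclusion of components.
\end{pf}

\subsection{Traces and cyclic traces}

For $C\in\Rig$ and $f:x\to x$ in $C$, the usual trace is the class
$$\tr(f):=[\ev\circ(f\otimes x^{\vee})\circ\coev]\in\pi_{0}E(C).$$
It is defined in the homotopy category, is preserved by $\otimes$-functors, and
satisfies $\tr(fg)=\tr(gf)$ (\cite[Props.~2.4 and 6.2]{PS}). For $e:\one\to\one$ we
have $\tr(e)=[e]$. Since $\pi_{0}HH(C)$ is the coequalizer of
$\pi_{0}B_{1}(C)\rightrightarrows\pi_{0}B_{0}(C)$, the usual trace is a morphism
$$\tr:HH\longrightarrow\pi_{0}E$$
in $\Fun(\Rig,\Spc)$. There are no coherences to provide, because the target is
discrete. The problem is to lift this morphism to $E$.

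\begin{df}
For a functor $M:\Rig\to\Spc$ equipped with a map $M\to\pi_{0}E$, its \emph{space of
lifts} is
$$\Lift(M):=\Map_{/\pi_{0}E}(M,E).$$
\end{df}

The functor $HH$, and any functor mapping to it, is placed over $\pi_{0}E$ by $\tr$.
The functor $E$ is placed over $\pi_{0}E$ by the canonical projection. We note three
formal properties.

\begin{enumerate}
\item[(i)] $\Lift(M)$ is a union of components of $\Nat(M,E)$, since
$\Nat(M,\pi_{0}E)$ is discrete.
\item[(ii)] $\Lift$ takes colimits to limits.
\item[(iii)] If $M$ is corepresented by $D$, the Yoneda lemma identifies the map
$M\to\pi_{0}E$ with an element of $\pi_{0}E(D)$, and $\Lift(M)$ with the
corresponding connected component of $E(D)$.
\end{enumerate}

\begin{thm}\label{contr}
The space $\Lift(HH)$ is contractible.
\end{thm}

\begin{pf}
We resolve $E$ by a simplicial object $P_{\bullet}$ mapping to $B_{\bullet}$, compare
the spaces of lifts degree by degree, and then compute $\Lift(E)$. \\

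\noindent\textsf{First step: a resolution of $E$.}
Consider the d\'ecalage $B_{\bullet+1}$, that is, the simplicial object
$[n]\mapsto B_{[n]\star[0]}$. The inclusions $[n]\subset[n]\star[0]\supset[0]$ give
simplicial maps
$$B_{\bullet}\longleftarrow B_{\bullet+1}\longrightarrow B_{0},$$
where $B_{0}$ is constant. The first removes the last object of a cycle, and the
second removes all the others. As for any d\'ecalage, the second map is an
augmentation with extra degeneracies, so it exhibits $B_{0}$ as the colimit of
$B_{\bullet+1}$ (\cite[Lem.~6.1.3.16]{HTT}). Now $E(C)$ is the fibre of
$B_{0}(C)\to C^{iso}$ over $\one$. Put
$$P_{\bullet}:=B_{\bullet+1}\times_{B_{0}}E.$$
Colimits of spaces are stable under base change, so
$\mathrm{colim}_{\Delta^{op}}P_{\bullet}\simeq E$. We also have a simplicial map
$q:P_{\bullet}\to B_{\bullet+1}\to B_{\bullet}$.

Explicitly, $P_{n}(C)$ is the fibre over $\one$ of the map $B_{n+1}(C)\to C^{iso}$
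which takes the last object. It is thus the space of strings
$$\one\xrightarrow{\ v\ }x_{0}\to\dots\to x_{n}\xrightarrow{\ u\ }\one .$$
Write $g:x_{0}\to x_{n}$ for the composite of the inner arrows. The augmentation
sends this string to $ugv\in E(C)$, while $q_{n}$ sends it to the cycle closed by
$vu:x_{n}\to x_{0}$. Since $\tr(vug)=\tr(ugv)=[ugv]$, the two resulting maps from
$P_{\bullet}$ to $\pi_{0}E$ agree. By (ii), $q$ therefore induces a map
\begin{equation}\label{tot}
\Lift(HH)\simeq\lim_{\Delta}\Lift(B_{\bullet})\longrightarrow
\lim_{\Delta}\Lift(P_{\bullet})\simeq\Lift(E).
\end{equation}

\noindent\textsf{Second step: $\Lift(B_{n})\to\Lift(P_{n})$ is an equivalence.}
Fix $n\geq0$. Let $D:=F([n])$, let $x_{0}\to\dots\to x_{n}$ be its universal string,
and let $g$ be the composite of this string. Proposition \ref{adjoin} provides
$$D_{1}:=D[x_{n}\otimes x_{0}^{\vee}],\qquad D_{2}:=D[x_{n},x_{0}^{\vee}],$$
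with universal morphisms $\xi$ and $\xi_{1},\xi_{2}$ respectively. By duality these
amount to a morphism $f:x_{n}\to x_{0}$ in $D_{1}$ and to morphisms
$u:x_{n}\to\one$, $v:\one\to x_{0}$ in $D_{2}$, through the formulas
$$\xi=\ev\circ(f\otimes x_{0}^{\vee}),\qquad \xi_{1}=u,\qquad
\xi_{2}=\ev\circ(v\otimes x_{0}^{\vee}).$$
The resulting points of $B_{n}(D_{1})$ and $P_{n}(D_{2})$ define natural maps
$$\Map(D_{1},C)\longrightarrow B_{n}(C),\qquad\Map(D_{2},C)\longrightarrow P_{n}(C)$$
over $\Map(D,C)\simeq\Map([n],C)$. Over $\phi:D\to C$, the fibres of their targets
are $C(\phi x_{n},\phi x_{0})$ and $C(\phi x_{n},\one)\times C(\one,\phi x_{0})$. By
Proposition \ref{adjoin}\,(1) and duality, both maps are equivalences on fibres.
Hence $D_{1}$ corepresents $B_{n}$ and $D_{2}$ corepresents $P_{n}$.

The map $q_{n}$ is then corepresented by the morphism $c:D_{1}\to D_{2}$ under $D$
with $c(f)\simeq vu$, or equivalently $c(\xi)\simeq\xi_{1}\otimes\xi_{2}$. We get a
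homotopy commutative triangle
$$\xymatrix{
& D(\one,x_{n}\otimes x_{0}^{\vee})\ar[dl]_-{\xi\circ-}
\ar[dr]^-{(\xi_{1}\otimes\xi_{2})\circ-} & \\
E(D_{1})\ar[rr]_-{E(c)} & & E(D_{2}),}$$
whose bottom arrow is $q_{n}^{*}:\Nat(B_{n},E)\to\Nat(P_{n},E)$. By Proposition
\ref{adjoin}\,(2), both slanted arrows are inclusions of components. By (iii),
$\Lift(B_{n})$ is the component of
$$\tr(fg)=[\xi\circ(g\otimes x_{0}^{\vee})\circ\coev].$$
This component lies in the image of the left arrow, because
$(g\otimes x_{0}^{\vee})\circ\coev$ is a morphism of $D$. It follows that $E(c)$ maps
$\Lift(B_{n})$ by an equivalence onto a component of $E(D_{2})$. Since $q_{n}$ is a
map over $\pi_{0}E$, that component is $\Lift(P_{n})$.

As this holds for every $n$, the map (\ref{tot}) is an equivalence. \\

\noindent\textsf{Third step: $\Lift(E)$ is contractible.}
Apply Proposition \ref{adjoin} to $D=*$, $r=1$ and $a_{1}=\one$. By part $(1)$, the
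resulting $D'$ corepresents $E$, with universal element $\xi_{1}$. By (iii),
$\Lift(E)$ is the component of $\xi_{1}$ in $E(D')$. By part $(2)$, this component
is equivalent to $D(\one,\one)$, which is a point.
\end{pf}

\begin{cor}\label{equiv}
Let $S^{1}$ act trivially on $E$. The space of $S^{1}$-equivariant natural
transformations $HH\to E$ which induce the usual trace on $\pi_{0}$ is contractible.
\end{cor}

\begin{pf}
The space of all equivariant transformations is $\Nat(HH,E)^{hS^{1}}$. Since $S^{1}$
is connected, its action on $\Nat(HH,E)$ preserves the union of components
$\Lift(HH)$. The space in the statement is thus $\Lift(HH)^{hS^{1}}$, which is a
limit of contractible spaces.
\end{pf}

\begin{df}\label{cyc}
The \emph{cyclic trace} is the $S^{1}$-equivariant natural transformation
$$Tr^{S^{1}}:\LI\longrightarrow HH\longrightarrow E$$
obtained from Lemma \ref{loops} and Corollary \ref{equiv}. Its underlying natural
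transformation is denoted by $Tr$.
\end{df}

By construction $Tr$ induces the usual trace on $\pi_{0}$. This determines $Tr$ up to
homotopy, by (iii), because $\LI$ is corepresented by $F(S^{1})$. In particular
$Tr^{S^{1}}$ is a cyclic trace in the sense of \cite[\S 2.3]{TV}.

\begin{rmk}\label{fam}
\emph{The usual formula for $Tr$ also holds in families. For a space $K$, the
$\otimes$-category $C^{K}$ is rigid, and $Tr_{C^{K}}\simeq\Map(K,Tr_{C})$ because
$\LI$ and $E$ preserve limits. Take $K=\mathrm{Aut}_{C}(x)$, and apply this to the
tautological automorphism of the constant diagram $x$. We find that the restriction
of $Tr_{C}$ to $\mathrm{Aut}_{C}(x)$ is homotopic, as a map of spaces, to
$f\mapsto\ev\circ(f\otimes x^{\vee})\circ\coev$.}
\end{rmk}

\section{The Chern character}

What remains is formal, and follows the construction of
\cite[\S\S 2.5 and 3.3]{TV}. It applies to any $\s$-category $T$ with finite limits
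and any functor $\A:T^{op}\to\Rig$, hence in particular to a stack on an $\s$-topos.

\subsection{Monodromy}

Let $X\in T$ and let $K$ be a finite space. The cotensor $X^{K}$ comes with an
evaluation map $K\to T(X^{K},X)$. Applying $\A(-)^{iso}$ gives a map
$$K\times\A(X)^{iso}\longrightarrow\A(X^{K})^{iso}.$$
This is the canonical comparison map
$\mathrm{colim}_{K}\,\A(X)^{iso}\to\A(\lim_{K}X)^{iso}$, so it is natural in $K$, $X$
and $\A$. Now let $K$ range over the $\s$-groupoid $BS^{1}$ of oriented circles. The
functor $K\mapsto X^{K}$ is then $LX$ with its rotation action. By adjunction in
$\Fun(BS^{1},\Spc)$, where internal mapping objects are computed objectwise, we
obtain
$$m_{K}:\A(X)^{iso}\longrightarrow\Map(K,\A(X^{K})^{iso}),$$
natural in $K\in BS^{1}$, $X$ and $\A$.

\begin{df}
The \emph{monodromy} is the map $m_{S^{1}}:\A(X)^{iso}\to\LI(\A(LX))$.
\end{df}

It sends $V$ to its pullback along the base point map $LX\to X$, equipped with the
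automorphism obtained by moving the base point once around the circle.

\subsection{Construction of the character}

\begin{pf}[Proof of Theorem \ref{main}]
The cyclic trace of Definition \ref{cyc} is a map $\Map(K,C^{iso})\to E(C)$ which is
natural in $(K,C)\in BS^{1}\times\Rig$. Substituting $C=\A(X^{K})$ gives a composite
$$\A(X)^{iso}\xrightarrow{\ m_{K}\ }\Map(K,\A(X^{K})^{iso})
\xrightarrow{\ Tr^{S^{1}}\ }E(\A(X^{K})),$$
natural in $K$, $X$ and $\A$. Its source does not depend on $K$, so it defines
$$Ch^{pr}:\A(X)^{iso}\longrightarrow\lim_{K\in BS^{1}}E(\A(X^{K}))
=\End_{\A(LX)}(\one)^{hS^{1}}.$$

$(1)$ The projection to $\End_{\A(LX)}(\one)$ is evaluation at $K=S^{1}$. Its
composite with $Ch^{pr}$ is $Tr\circ m_{S^{1}}$, the trace of the monodromy (see
Remark \ref{fam}).

$(2)$ Naturality in $X$ and $\A$ holds by construction. A left exact functor
$p:T'\to T$ preserves the cotensors $X^{K}$ and their evaluation maps. The character
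of $\A\circ p$ at $X\in T'$ is therefore the character of $\A$ at $p(X)$.

$(3)$ The $\s$-category of $\otimes$-categories is semi-additive, being that of
commutative monoids in $\Cat$. Each of its objects is thus, naturally, a commutative
monoid in it, with the tensor product as multiplication. Since $\Rig$ is closed under
finite products, $\A$ is a commutative monoid in $\Fun(T^{op},\Rig)$. As functors of
$\A$, the source and the target of $Ch^{pr}$ preserve finite products. A natural
transformation between such functors takes a commutative monoid to a morphism of
commutative monoids, which proves the claim.
\end{pf}

\end{document}
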